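# A binary mixture of Bose-Einstein condensates in a double-well potential: Berry-phase staircase and an arithmetic entanglement transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two condensates in a double well separate when their mutual repulsion exceeds the geometric mean of their self-repulsions. In the thermodynamic limit, oscillator theory predicts a single step in the Berry phase and a fading entanglement signal. We analyze this transition rigorously when the product of the atom number $N$ and the tunneling amplitude stays finite, and find that it depends on the arithmetic of $\theta=\sqrt{g_b/g_a}$. For almost every $\theta$ and weak tunneling, we construct the ground state to all orders in $1/N$. If $g_b/g_a$ is below a threshold near $0.39$, the Berry phase climbs $N^{1/2+o(1)}$ separate steps, each narrower than any power of $1/N$. The entanglement entropy then stays positive and bounded through the critical point, with a spike at every step. For rational $\theta$, or for strong tunneling, the entropy instead grows as $\ln N$.

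## 1. Introduction

Two-component quantum fluids offer a controllable example of a quantum phase transition (QPT). Phase separation has been observed in mixtures of Bose-Einstein condensates and tuned with Feshbach resonances [1–3]. In a double well, the problem reduces to two coupled collective spins.

Most analytical work expands around coherent condensates [4–6], and the ground state has also been studied numerically [5,7]. Günay [8] extended the Holstein-Primakoff (HP) treatment to the separated phase. He found that the Berry phase becomes one step at $g_{ab}=\sqrt{g_ag_b}$ when the tunneling per atom tends to zero, and that an entanglement witness fades as $N$ grows. The HP expansion needs nearly complete coherence between the wells, that is, $Nt\gg g_a$ for tunneling amplitude $t$. In the opposite regime, Ziń, Oleś and Sacha [9] found a ground state spread uniformly over number states at the transition. Their second-order calculation assumes $g_a=g_b$, and their validity condition is $Nt\ll g_a/N$.

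In this work we let $N\to\infty$ at fixed $Nt/g_a$, with unequal self-interactions. The tunneling per atom then tends to zero, but neither expansion applies. We derive an effective Hamiltonian with controlled errors that covers the mixed phase, the critical point and the partially separated phase.

Geometric phases are established probes of criticality [10,11]. We show that the step of Ref. [8] has an internal structure. At weak tunneling and for almost every $g_b/g_a$, it is either a first-order jump or a staircase of about $\sqrt N$ jumps.

In collective models, the entanglement entropy is expected to diverge logarithmically at a continuous transition [12]. We prove that it stays bounded here, with a nonzero limit, when $\theta$ is Diophantine and the tunneling is weak. It does diverge at stronger tunneling or for rational $\theta$. To our knowledge, neither the staircase nor this entanglement transition has been reported.

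The mechanism is a duality of Aubry-André type [13], which relates the mixture to the quasiperiodic Schrödinger operator of Ref. [14]. Localization in number space has been proposed in a different setting, for superconducting circuits [15].

Section 2 introduces the model and derives the effective Hamiltonian. Section 3 treats the geometric phase, Sec. 4 treats entanglement, and Sec. 5 is a summary. Auxiliary results are proved in the Appendix.

## 2. The model

We take $N=2j$ atoms of each species, with $j$ an integer, and equal tunneling amplitudes $t>0$. Let $J_{\alpha x}$ be half the population imbalance of species $\alpha=a,b$. The two-mode Hamiltonian is [4,8]

$$H=t(J_{az}+J_{bz})+g_aJ_{ax}^2+g_bJ_{bx}^2+2g_{ab}J_{ax}J_{bx}.\tag{1}$$

We assume $0<g_b<g_a$ and set $g_a=1$. As $N\to\infty$, we keep fixed

$$\theta=\sqrt{g_b},\qquad \kappa=Nt/4,\qquad \lambda=2\theta j^2(g_{ab}-\theta).\tag{2}$$

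Thus $\lambda$ magnifies the neighborhood of $g_{ab}=\sqrt{g_ag_b}$. We write $\varepsilon=1/j$. The letters $c,C$ denote positive constants independent of $N$, and all estimates refer to large $N$.

Label the eigenstates of $J_{ax},J_{bx}$ by $m=(m_a,m_b)$, with $|m_\alpha|\le j$. Put $k_m=m_a+\theta m_b$ and $u_m=\varepsilon m_b$. With suitable signs for the basis vectors,

$$H=\sum_m\Big(k_m^2+\frac{\lambda}{\theta}\varepsilon^2m_am_b\Big)|m\rangle\langle m|-\kappa\sum_{m,\alpha}\sqrt{(1-\varepsilon m_\alpha)(1+\varepsilon m_\alpha+\varepsilon)}\,\big(|m+1_\alpha\rangle\langle m|+{\rm h.c.}\big).\tag{3}$$

By the Perron-Frobenius theorem, the ground state $\Psi$ is unique, positive and even in $m$. Its energy is $E_N$.

Low-energy states lie near the line $k_m=0$. Freezing the hopping amplitudes at values $\tau=(\tau_a,\tau_b)$ gives the operator

$$L(\tau)=\sum_{n\in\mathbb Z^2}k_n^2|n\rangle\langle n|-\sum_{n,\alpha}\tau_\alpha\big(|n+1_\alpha\rangle\langle n|+{\rm h.c.}\big)\;\cong\;-\partial^2+W.\tag{4}$$

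The second form acts on Fourier series in two angles $\varphi=(\varphi_a,\varphi_b)$, with

$$\partial=\partial_{\varphi_a}+\theta\,\partial_{\varphi_b},\qquad W=-2\tau_a\cos\varphi_a-2\tau_b\cos\varphi_b.$$

We write $\langle f\rangle$ for the average over the angles. Let $\mathcal E(\tau)$ be the bottom of the spectrum of $L(\tau)$. For $|u|\le1$ define

$$\tau(u)=\kappa\big(\sqrt{1-\theta^2u^2},\sqrt{1-u^2}\big),\qquad G(u^2)=\mathcal E(\tau(u)),\qquad F_\lambda(u)=G(u^2)-\lambda u^2.\tag{5}$$

We call $\theta$ *Diophantine* if, for some $\rho_0\ge1$,

$${\rm dist}(q\theta,\mathbb Z)\ge\frac1{q\rho(q)}\quad(q=1,2,\dots),\qquad \rho(q)=\rho_0\ln^2(q+2).\tag{6}$$

Almost every $\theta$ is Diophantine. If $g_b/g_a$ is rational but not the square of a rational, Eq. (6) holds with a constant $\rho(q)$, and we use that choice. We abbreviate $\rho=\rho(N)$. Two consequences will be needed.

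- **(D1)** Distinct sites with $|m_b-m_b'|\le N$ and $|k_m-k_{m'}|<1$ satisfy $|k_m-k_{m'}|\,|m_b-m_b'|\ge1/\rho$.
- **(D2)** Among any $R\le N$ consecutive values of $m_b$, one belongs to a site of $\mathbb Z^2$ with $|k_m|\le2\rho/R$.

The first is Eq. (6). For the second, Dirichlet's theorem gives coprime $q',q$ with $q\le R$ and $|q\theta-q'|<1/R$. Equation (6) forces $q>R/\rho$. Modulo one, $q$ consecutive multiples of $\theta$ then lie within $1/R$ of a grid of spacing $1/q$.

Let $\ell=j^{1/5}$. Define $\chi_i(m_b)=\cos[\pi(m_b-i\ell)/2\ell]$ for $|m_b-i\ell|\le\ell$, and zero otherwise, so that $\sum_i\chi_i^2=1$. Let $u_i$ be the point of $[-1,1]$ nearest to $\varepsilon i\ell$. Put $L_i=L(\tau(u_i))$ and $\mathcal E_i=\mathcal E(\tau(u_i))$.

**Lemma 1.** *Let $\theta$ be rational or Diophantine, and let $\kappa>0$. Uniformly for bounded $\lambda$,*

$$E_N=\min F_\lambda+O(j^{-1/4}).\tag{7}$$

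*Every unit vector $f$ with energy at most $E_N+j^{-1/4}$ has $\sum_mk_m^2|f(m)|^2\le C$. Its pieces $f_i=\chi_if$ satisfy*

$$\sum_i\langle f_i|L_i-\mathcal E_i|f_i\rangle+\sum_i\big(F_\lambda(u_i)-\min F_\lambda\big)\|f_i\|^2\le Cj^{-1/4}.\tag{8}$$

The next lemma describes $L$ at weak tunneling. The existence of a positive quasiperiodic ground state is a classical result of KAM type [16].

**Lemma 2.** *Let $\theta$ be Diophantine. For small $\tau$, $L(\tau)$ has a normalized ground state $\psi(\varphi)>0$, even in $\varphi$ and jointly analytic in $(\tau,\varphi)$. It satisfies*

$$\langle\psi f|L-\mathcal E|\psi f\rangle=\langle\psi^2|\partial f|^2\rangle.\tag{9}$$

*For smooth $y\perp\psi$, the equation $(L-\mathcal E)x=y$ has a unique smooth solution $x\perp\psi$, which depends smoothly on parameters. The energy is analytic in $\tau_a^2,\tau_b^2$, and*

$$\mathcal E=-2\tau_a^2-\frac{2\tau_b^2}{\theta^2}+\frac72\Big(\tau_a^4+\frac{\tau_b^4}{\theta^6}\Big)-\frac{16(1+\theta^2)}{\theta^2(1-\theta^2)^2}\tau_a^2\tau_b^2+O(|\tau|^6).\tag{10}$$

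Substituting Eq. (5) gives, uniformly for $0\le s\le1$,

$$G'(s)=2\kappa^2(\theta^2+\theta^{-2})+O(\kappa^4),\qquad G''(s)=2\kappa^4Q+O(\kappa^6),\tag{11}$$

where

$$Q=\frac72(\theta^4+\theta^{-6})-\frac{16(1+\theta^2)}{(1-\theta^2)^2}.$$

The function $Q$ decreases strictly on $(0,1)$ and changes sign between $\theta^2=0.38$ and $\theta^2=0.39$.

By *weak tunneling* we mean that $\theta$ is Diophantine and $0<\kappa<\kappa_0(\theta)$, with $\kappa_0$ sufficiently small. Let $u_*(\lambda)\ge0$ minimize $F_\lambda$. There are two cases.

- **$Q<0$.** Here $G$ is strictly concave, so $u_*$ jumps from $0$ to $1$ at $\lambda_1=G(1)-G(0)$.
- **$Q>0$.** Here $u_*=0$ up to $\lambda_c=G'(0)$. It then solves $G'(u_*^2)=\lambda$ and reaches $1$ at $\lambda_s=G'(1)$.

We can now give the effective Hamiltonian. It is diagonal in a basis of dressed number states.

**Theorem 1.** *Assume weak tunneling. Let $\lambda$ range over a compact interval on which all minimizers of $F_\lambda$ satisfy $|u|\le1-3\eta$, with $\eta>0$. Fix an integer $p\ge5$ and put*

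$$\mathcal A=\{m:\ |k_m|\le j^{-1/10},\ |u_m|\le1-\eta\}.$$

*There are orthonormal states $\Phi_m$, $m\in\mathcal A$, and a function*

$$h(k,u)=F_\lambda(u)+\mu(u)k^2+k^3h_1(k,u)+\varepsilon h_2(k,u,\varepsilon,\lambda),\qquad\mu>0,\tag{12}$$

*such that, with $h_m=h(k_m,u_m)$ and $d_m=\langle\Phi_m|\Psi\rangle$,*

$$\Big\|\Psi-\sum_{m\in M}d_m\Phi_m\Big\|\le Cj^{-p},\qquad M=\{m\in\mathcal A:\ h_m\le\min_{\mathcal A}h+j^{-p}\}.\tag{13}$$

*The function $h$ is even under $(k,u)\to(-k,-u)$. The derivatives of $\mu,h_1,h_2$ are bounded uniformly in $N$.*

*Proof. Step 1: dressed states.* Fix $m\in\mathcal A$, write $k=k_m$ and $u=u_m$, and label sites by their displacement $n$ from $m$. Then

$$k_{m+n}=k+k_n,\qquad\varepsilon(m_b+n_b)=u+\varepsilon n_b,\qquad\varepsilon(m_a+n_a)=-\theta u+\varepsilon(k+n_a).$$

Expanding Eq. (3) in $(k,\varepsilon)$ gives

$$H=L(\tau(u))-\lambda u^2+2kk_n+k^2+\varepsilon(\cdots).$$

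Every coefficient is a nearest-neighbor operator, polynomial in $n$ and smooth in $(u,\lambda)$.

Put $P=2p+1$. By Lemma 2, the Rayleigh-Schrödinger recursion starting from $\psi_u:=\psi_{\tau(u)}$ can be solved to total order $10P$, with coefficients that decay faster than any power of $n$. Call the resulting energy $h$.

The expansion is invariant under $(n,k,u)\to-(n,k,u)$, so $h$ is even. At $\varepsilon=0$ there is no term linear in $k$, because $\psi_u$ is even. The coefficient of $k^2$ is $\mu=1/\langle\psi_u^{-2}\rangle>0$ (Appendix B).

Truncate the resulting vector to $|n_\alpha|\le j^{1/20}$ and normalize it. This defines $\Phi_m$. Since $|k|+\varepsilon\le2j^{-1/10}$, Taylor's theorem gives

$$\|(H-h_m)\Phi_m\|\le Cj^{-P},\qquad\Phi_m(m+n)=\psi_u(n)+k\,\psi_u^{(1)}(n)+O\Big(\frac{k^2+\varepsilon}{(1+|n|)^3}\Big),\tag{14}$$

where $\psi_u^{(1)}$ is odd in $n$.

By (D1), distinct sites of $\mathcal A$ differ in both coordinates by at least $cj^{1/10}/\rho$. The vectors $\Phi_m$ therefore have disjoint supports in each coordinate, and so do the vectors $H\Phi_m$. The projector $\Pi$ onto the span of the $\Phi_m$ thus obeys $\|[H,\Pi]\|\le Cj^{-P}$.

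*Step 2: completeness.* We claim that $\|(1-\Pi)f\|=o(1)$ for every $f$ as in Lemma 1. By Eq. (8), the pieces with $|u_i|>1-2\eta$ have total weight $O(j^{-1/4})$.

For the other pieces, write $f_i=\psi_{u_i}y_i$ as functions of the angles. Equations (8) and (9) give

$$\sum_i\sum_mk_m^2|y_i(m)|^2\le Cj^{-1/4}.$$

Deleting from the $y_i$ all sites with $|k_m|>j^{-1/10}$ therefore removes total weight $O(j^{-1/20})$. The Fourier coefficients of $1/\psi_{u_i}$ decay exponentially, so deleting the sites with $|m_b-i\ell|>2\ell$ also removes weight $o(1)$.

The remainders $y_i'$ are supported in $\mathcal A$, and each site belongs to at most five of them. On the support of $y_i'$, Eq. (14) and the slow variation of $\chi_i$ give

$$|\chi_i(m_b+n_b)\psi_{u_i}(n)-\chi_i(m_b)\Phi_m(m+n)|\le Cj^{-1/10}(1+|n|)^{-3}.$$

Insert this in $f=\sum_i\chi_if_i$ and use Young's convolution inequality. The result is

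$$f=\sum_{i,m}\chi_i(m_b)\,y_i'(m)\,\Phi_m+o(1),$$

which proves the claim.

*Step 3: accuracy.* The vector $f=(1-\Pi)\Psi$ satisfies $\|(H-E_N)f\|\le Cj^{-P}$. If $\|f\|>j^{1-P}$, then $f/\|f\|$ has energy at most $E_N+C/j$. This contradicts Step 2, since $\Pi f=0$. Hence $\|f\|\le j^{1-P}$.

Equation (14) also gives $E_N\le\min_{\mathcal A}h+Cj^{-P}$ and $|h_m-E_N|\,|d_m|\le Cj^{-P}$. So $|d_m|\le Cj^{p-P}$ for $m\notin M$. Since $|\mathcal A|\le N+1$, Eq. (13) follows. ∎

The set $M$ remains small even at the critical point.

**Lemma 3.** *In Theorem 1, if $F_\lambda(u)\ge F_\lambda(0)+cu^2$ for all $u$, then $M=\{0\}$. If $Q>0$, the following hold uniformly on compact subsets of $(-\infty,\lambda_s)$:*

1. *$M=\{0\}$ for $\lambda\le\lambda_c$;*
2. *$|M|\le9$, and $|u_m|=u_*(\lambda)+o(1)$ for all $m\in M$.*

## 3. Geometric phase

We use the loop $e^{-i\phi J_z}\Psi$, $0\le\phi\le2\pi$, with $J_z=J_{az}+J_{bz}$. Its accumulated Berry phase is $\gamma=2\pi\langle\Psi|J_z|\Psi\rangle$ [8,11]. As in those works, we do not reduce it modulo $2\pi$. Since $J_z/N=\frac14\partial_\kappa H$, the natural comparison function at weak tunneling is

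$$\Gamma(u)=\tfrac14\partial_\kappa G(u^2)=-\kappa\big[1-\theta^2u^2+\theta^{-2}(1-u^2)\big]+O(\kappa^3).\tag{15}$$

The remainder is analytic in $u^2$, so $\Gamma'(u)>0$ for $u>0$.

**Theorem 2.** *Assume weak tunneling and $Q\ne0$.*

*(a) Wherever $u_*$ is unique, $\gamma/(2\pi N)\to\Gamma(u_*(\lambda))$. The limit is continuous if $Q>0$. If $Q<0$, it has a single jump, at $\lambda_1$.*

*(b) Let $Q>0$, let $I\subset(\lambda_c,\lambda_s)$ be a compact interval of positive length, and fix $p\ge5$. There are disjoint intervals $I_1<\dots<I_{\mathcal N}$ that fill $I$ up to total length $O(N^{3-p})$, and constants $\gamma_\nu$, such that*

$$\gamma=\gamma_\nu+O(\rho^2)\ \text{ on }I_\nu,\qquad\frac{c\sqrt N}{\rho^2}\le\gamma_{\nu+1}-\gamma_\nu\le C\rho\sqrt N,\qquad\frac{c\sqrt N}{\rho}\le\mathcal N\le C\rho^2\sqrt N.\tag{16}$$

*On each plateau $I_\nu$, $\Psi=(\Phi_m+\Phi_{-m})/\sqrt2+O(N^{-p})$ for one fixed site $m$.*

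Here $\rho$ is at most of order $\ln^2N$. It is constant when $g_b/g_a$ is rational but not a square. In that case there are $\Theta(\sqrt N)$ steps of height $\Theta(\sqrt N)$, and $\gamma$ varies by only $O(1)$ on each plateau.

*Proof.* (a) The energy $E_N$ is concave in $\kappa$ and converges to $\min F_\lambda$ by Eq. (7). Where $u_*$ is unique, this limit has derivative $\partial_\kappa G(u_*^2)$. Derivatives of convergent concave functions converge at every point where the limit is differentiable.

(b) On $I$ we have $F_\lambda''(u_*)=4u_*^2G''(u_*^2)\ge c$. Let $M_+$ be the part of $M$ with $u_m>0$. By (D2) with $R\approx\sqrt j$, some site has $h_m\le\min F_\lambda+C\rho^2\varepsilon$. Equation (12) then gives

$$|k_m|+|u_m-u_*(\lambda)|\le C\rho\sqrt\varepsilon\qquad(m\in M_+).\tag{17}$$

Let $\mathcal B$ be the set of sites that belong to $M_+$ for some $\lambda\in I$. By Eq. (17) and (D1), distinct sites of $\mathcal B$ satisfy

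$$|u_m-u_{m'}|\ge c\sqrt\varepsilon/\rho^2.\tag{18}$$

For $u_{m'}>u_m$ it follows that

$$\partial_\lambda(h_{m'}-h_m)=u_m^2-u_{m'}^2+O(\varepsilon)\le-c\sqrt\varepsilon/\rho^2.$$

Any two of these levels are therefore within $j^{-p}$ of each other only on an interval of length at most $j^{1-p}$. There are at most $j^2$ pairs. Thus $M_+$ is a single site outside a set of length $O(j^{3-p})$.

By the same monotonicity, the set on which $M_+=\{m\}$ is an interval, and these intervals are ordered by $u_m$. They are the plateaus. Equation (13) and the evenness of $\Psi$ give the stated form of the ground state.

By Eqs. (17) and (18), the values of $u_m$ on consecutive plateaus differ by between $c\sqrt\varepsilon/\rho^2$ and $C\rho\sqrt\varepsilon$. Since $u_*$ increases by a fixed amount across $I$, the bounds on $\mathcal N$ follow.

Finally, $J_z/N$ equals the hopping term of Eq. (3) divided by $4\kappa$. In its expectation value, the correction linear in $k$ from Eq. (14) vanishes by parity. Hence, on a plateau,

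$$\frac{\gamma}{2\pi N}=\frac{\langle\psi_{u_m}^2W\rangle}{4\kappa}+O(k_m^2+\varepsilon)=\Gamma(u_m)+O(\rho^2\varepsilon).$$

Setting $\gamma_\nu=2\pi N\Gamma(u_m)$ completes the proof. ∎

## 4. Bipartite entanglement

A witness gives only a sufficient condition for entanglement. Since $\Psi$ is pure, we use instead the von Neumann entropy $S_N$ of either species.

Let $S_0(u)$ be the entanglement entropy of $\psi_u$. It is finite and continuous, because $\psi_u(n)$ decays exponentially and uniformly in $u$.

It is also positive for $|u|<1$. Otherwise $\ln\psi_u=w_a(\varphi_a)+w_b(\varphi_b)$. The only term of the eigenvalue equation that depends on both angles would then be $2\theta w_a'w_b'$. One factor would have to vanish identically, which is impossible when $\tau_a\tau_b\ne0$.

**Theorem 3.** *Assume weak tunneling.*

*(a) At $g_{ab}=\sqrt{g_ag_b}$, $S_N\to S_0(0)>0$. The same limit holds for $\lambda<\lambda_1$ if $Q<0$, and for $\lambda\le\lambda_c$ if $Q>0$.*

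*(b) If $Q>0$, then uniformly on compact subsets of $(-\infty,\lambda_s)$,*

$$S_0(u_*)-o(1)\le S_N\le S_0(u_*)+\ln9+o(1).$$

*(c) On the plateaus of Theorem 2, $S_N=S_0(u_*)+\ln2+o(1)$. Between any two consecutive plateaus there is a coupling at which $S_N\ge S_0(u_*)+\ln4-o(1)$.*

*Proof.* By Fannes' inequality [17], changing a state by $\delta$ in norm changes its entropy by $O(\delta\ln(N/\delta))$. The errors in Eqs. (13) and (14) are therefore negligible. The $\Phi_m$ have disjoint supports for each species separately, so

$$S_N=S_0(u_*)-\sum_{m\in M}|d_m|^2\ln|d_m|^2+o(1).\tag{19}$$

Parts (a) and (b) now follow from Lemma 3. Its first hypothesis holds at $\lambda=0$ because $G'>0$. For $Q<0$ and $\lambda<\lambda_1$, it holds by concavity.

On a plateau there are two equal weights, which contribute $\ln2$. Let $m$ be the site of plateau $\nu$, and consider the sum of $|d_{m'}|^2$ over $|u_{m'}|\le u_m$. This sum is continuous in $\lambda$. It falls from $1-o(1)$ on $I_\nu$ to $o(1)$ on $I_{\nu+1}$. Where it equals $1/2$, the symmetry $d_{-m'}=d_{m'}$ makes every weight at most $1/4+o(1)$. This proves (c). ∎

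The bound on the entropy requires both irrationality and weak tunneling.

**Theorem 4.** *We have $c\ln N\le S_N\le\ln(N+1)$ in each of the following cases.*

1. *$\theta$ is rational, $\kappa>0$ is arbitrary, and all minimizers of $F_\lambda$ lie in $(-1,1)$.*
2. *$\theta$ is Diophantine, $\lambda\le\beta\kappa$ for a given $\beta>0$, and $\kappa>\kappa_1(\theta,\beta)$.*

*Both cases include the point $g_{ab}=\sqrt{g_ag_b}$.*

*Proof.* We first check the last statement in case 1. The function $\mathcal E$ is concave and even in each $\tau_\alpha$. It vanishes at $\tau=0$ and is negative otherwise. Hence $G(1)\ge\sqrt{1-\theta^2}\,G(0)>G(0)$, and $u=\pm1$ does not minimize $F_0$.

Appendix D shows that in both cases there is $\zeta\in(0,1)$ such that

$$\langle m|\big(L(\tau(u))-\mathcal E(\tau(u))+\sigma\big)^{-1}|m\rangle\le C\sigma^{\zeta-1}.\tag{20}$$

This holds for all $m$, all small $\sigma>0$, and all $u$ in a neighborhood of the minimizers.

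Take $\sigma=j^{-1/4}$ and $\Psi_i=\chi_i\Psi$. For $u_i$ in that neighborhood, the Cauchy-Schwarz inequality gives

$$\Psi_i(m)^2\le C\sigma^{\zeta-1}\langle\Psi_i|L_i-\mathcal E_i+\sigma|\Psi_i\rangle.$$

The other pieces have total weight $O(\sigma)$. Summing over $i$ and using Eq. (8), we obtain $\max_m\Psi(m)^2\le C\sigma^\zeta$.

Now regard $\Psi(m_a,m_b)$ as a matrix. Its part with $|k_m|\le R$ has $O(R)$ entries in each row and column, so its operator norm is at most $CR\max\Psi$. By Lemma 1, the rest has Hilbert-Schmidt norm at most $C/R$. Choosing $R=(\max\Psi)^{-1/2}$ shows that the largest Schmidt probability is at most $C\max\Psi\le Cj^{-\zeta/8}$.

The entropy is at least minus the logarithm of this probability. The upper bound is the logarithm of the dimension. ∎

For almost every ratio $g_b/g_a$, the mixture at $g_{ab}=\sqrt{g_ag_b}$ therefore has an entanglement transition as a function of $Nt$. The entropy converges at small $Nt$ and diverges logarithmically at large $Nt$.

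## 5. Summary

We have resolved the miscibility transition of a double-well mixture in the thermodynamic limit at fixed $Nt$. Three interaction ratios illustrate the possibilities at weak tunneling.

| Interactions | Result as $N\to\infty$ |
|---|---|
| $g_a=2g_b$ | One first-order jump of the Berry phase, and bounded entropy in the mixed phase |
| $g_a=3g_b$ | $\Theta(\sqrt N)$ sharp steps, an entanglement spike at each, and bounded critical entropy |
| $g_a=4g_b$ | Entropy of order $\ln N$ at $g_{ab}=\sqrt{g_ag_b}$ |

In none of these cases does the entanglement at $g_{ab}=\sqrt{g_ag_b}$ vanish with growing $N$.

These effects occur in a window of $g_{ab}$ of relative width $N^{-2}$, so resolving them would require moderate atom numbers. They do not conflict with the HP expansion in its own regime. We have not determined the behavior at intermediate $\kappa$, for irrational $\theta$ that violate Eq. (6), or the entropy at saturation. In particular, we do not prove that the entanglement transition occurs at a single value of $\kappa$.

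## Appendix

### A. Proof of Lemma 1

The operator $H-k^2$ is bounded uniformly in $N$, and $E_N\le\langle0|H|0\rangle=0$. This gives the bound on $\sum_m k_m^2|f(m)|^2$.

Suppose a vector $f$ is supported in $|m_b-ju|\le R$, with $R\ge1$. On its support, $|\varepsilon m_a+\theta u|\le\varepsilon(R+|k_m|)$. Using $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ in Eq. (3), we get

$$|\langle f|H-L(\tau(u))+\lambda u^2|f\rangle|\le C\sqrt{\varepsilon R}\,\langle f|1+k^2|f\rangle.\tag{A1}$$

We also use the standard IMS localization estimate

$$\sum_i\chi_iH\chi_i=H+O(\ell^{-2}),$$

which holds for $L$ as well. Indeed, each $b$-hopping element is multiplied by $1-\frac12\sum_i[\chi_i(m_b+1)-\chi_i(m_b)]^2$, and the other elements are unchanged. With $R=\ell$, both errors are $O(j^{-2/5})$. This proves the lower bound in Eq. (7). It also proves Eq. (8) once the upper bound is known.

For the upper bound, let $u$ minimize $F_\lambda$. Take a finitely supported vector with $L(\tau(u))$-energy at most $\mathcal E+\ell^{-2}$. By the IMS estimate, one of its normalized pieces has energy at most $\mathcal E+C\ell^{-2}$.

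Put $R\approx j^{1/3}$. Translate this piece by a lattice vector $n$ into the region $|m_b|\le j$, $|m_b-ju|\le3R$. By (D2), we can arrange $|k_n|\le2\rho/R$. For rational $\theta$ we can arrange $k_n=0$. The energy changes by $O(|k_n|)$.

Sites with $|m_a|>j$ have $|k_m|\ge(1-\theta)j$, so deleting them costs $O(\varepsilon)$. Equation (A1) now gives $E_N\le F_\lambda(u)+O(j^{-1/4})$. ∎

### B. Proof of Lemma 2

We use a Newton iteration of the kind employed in Ref. [18]. Write $\psi=e^w$ and define the residual

$$\mathcal R=-\partial^2w-(\partial w)^2+W-E.$$

Let $\|\cdot\|_r$ be the supremum norm on $|{\rm Im}\,\varphi_\alpha|<r$. For functions of mean zero, Eq. (6) gives $\|\partial^{-1}f\|_{r-\delta}\le C\delta^{-4}\|f\|_r$.

Define the corrections

$$\Delta E=\frac{\langle e^{2w}\mathcal R\rangle}{\langle e^{2w}\rangle},\qquad z=e^{-2w}\big(\partial^{-1}[e^{2w}(\mathcal R-\Delta E)]+z_0\big),\qquad\Delta w=\partial^{-1}z,$$

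where the constant $z_0$ makes $\langle z\rangle=0$. The new residual is exactly $-z^2$. As long as $\|w\|_r\le1/10$,

$$\|\Delta w\|_{r-2\delta}\le C\delta^{-8}\|\mathcal R\|_r,\qquad\|\mathcal R_{\rm new}\|_{r-2\delta}\le C\delta^{-8}\|\mathcal R\|_r^2.$$

Start from $w=0$, $E=0$, $r=1$, and use $\delta=2^{-\nu-3}$ at step $\nu=0,1,\dots$. For small complex $\tau$, the iteration converges uniformly on the strip $r=1/2$. The limit is thus analytic in $\tau$, and it is real for real arguments.

Integration by parts gives Eq. (9) with $E$ in place of $\mathcal E$. Hence $E=\mathcal E$, and the ground state is unique and therefore even. The shifts $\varphi_\alpha\to\varphi_\alpha+\pi$ show that $\mathcal E$ is even in each $\tau_\alpha$.

With $x=\psi f$, the equation $(L-\mathcal E)x=y$ becomes $-\partial(\psi^2\partial f)=\psi y$. It is solved by two applications of $\partial^{-1}$, as above. For $y=\partial\psi$ one finds $\partial f=(\mu\psi^{-2}-1)/2$, with $\mu=1/\langle\psi^{-2}\rangle$. The coefficient of $k^2$ in Theorem 1 is therefore $1-4\langle\psi^2(\partial f)^2\rangle=\mu$.

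For Eq. (10), put $v=\partial w$. Then $\partial v=W-\mathcal E-v^2$ and $\mathcal E=-\langle v^2\rangle$. The first orders in $\tau$ are

$$v_1=\partial w_1,\qquad w_1=2\tau_a\cos\varphi_a+2\theta^{-2}\tau_b\cos\varphi_b,$$

$$\partial v_2=\langle v_1^2\rangle-v_1^2,\qquad\partial v_3=-2v_1v_2.$$

Write $T=\tau_a^4+\theta^{-6}\tau_b^4$. Two integrations by parts give $\langle v_1v_3\rangle=\langle w_1^2(v_1^2-\langle v_1^2\rangle)\rangle=-2T$. Direct integration gives

$$\langle v_2^2\rangle=\frac T2+\frac{16(1+\theta^2)}{\theta^2(1-\theta^2)^2}\tau_a^2\tau_b^2.$$

Inserting these in $\mathcal E=-\langle v_1^2\rangle-\langle v_2^2\rangle-2\langle v_1v_3\rangle+O(|\tau|^6)$ yields Eq. (10). ∎

### C. Proof of Lemma 3

On $\mathcal A$ we have $h=F_\lambda+o(1)$, and by (D2) the values $u_m$ become dense. Hence $|u_m|=u_*+o(1)$ on $M$.

Near the origin, evenness and Eq. (12) give

$$h(k,u)-h(0,0)=Ak^2+2Bku+Du^2+Ku^4+r(k,u).\tag{C1}$$

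Up to errors $O(\varepsilon)$, the coefficients are $A=\mu(0)$, $B=0$, $D=G'(0)-\lambda$ and $K=G''(0)/2$. The remainder $r$ consists of quartic monomials divisible by $k$ and a smooth term of order six.

If $F_\lambda\ge F_\lambda(0)+cu^2$, then $D\ge c/2$. The right side of Eq. (C1) is then at least $c'\varepsilon^2$ at all nearby nonzero sites, so $M=\{0\}$.

Now let $Q>0$. Near the origin,

$$h(k,u)-h(0,0)\ge ck^2+cu^4+(\lambda_c-\lambda-C\varepsilon)u^2.\tag{C2}$$

*The case $\lambda\le\lambda_c$.* If $u^2\ge C'\varepsilon$ with $C'$ large, the right side of Eq. (C2) is at least $c\varepsilon^2$. For other nonzero sites, (D1) gives $k^2\ge\varepsilon/(C'\rho^2)$, with the same conclusion. So $M=\{0\}$.

For $\lambda>\lambda_c$ we use a classical parity argument [19]. If five sites of $M$ have $u>0$, two of them agree modulo 2 in both coordinates. Their midpoint is then a site of $\mathcal A$. We show that it has $h<\min_{\mathcal A}h$, which is impossible. This leaves at most four sites on each side, plus the origin. Fix a small $\delta>0$.

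*The case $\lambda\ge\lambda_c+\delta$.* Here $h$ is uniformly convex near $(0,u_*)$. At the midpoint, $h\le\min_{\mathcal A}h+j^{-p}-c\varepsilon^2$, as required.

*The case $\lambda_c<\lambda<\lambda_c+\delta$.* By Eq. (C2), both sites lie in the convex region

$$|k|\le C\sqrt\delta\,u,\qquad\varepsilon\le u\le C\sqrt\delta.$$

Consider $Y=(h-\min_{\mathcal A}h)/u$ in this region. Take its second derivative in a direction $(\dot k,\dot u)$, and put $\xi=\dot k-k\dot u/u$. The terms of Eq. (C1) contribute as follows.

- The term $(h(0,0)-\min_{\mathcal A}h)/u$ is convex.
- The term $2Bk+Du$ is linear.
- The terms $Ak^2/u+Ku^3$ contribute $2A\xi^2/u+6Ku\dot u^2$.
- For $r/u$, the $uu$ derivative is $O(\sqrt\delta\,u)$ and the other second derivatives are $O(u)$. Its contribution is therefore $O(\sqrt\delta)(\xi^2/u+u\dot u^2)$.

For small $\delta$, the total is at least $cu\dot u^2\ge c\varepsilon\dot u^2$. At the two sites $Y\le j^{1-p}$. At the midpoint, then, $Y\le j^{1-p}-c\varepsilon^3<0$, since $p\ge5$. ∎

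### D. Proof of Eq. (20)

**Rational $\theta=q'/q$.** The operator $L$ decomposes into periodic one-dimensional operators on the closed orbits of $\partial$, labeled by $y=q'\varphi_a-q\varphi_b$ modulo $2\pi$. Their lowest eigenvalue $\mathcal E_y$ is simple, and hence analytic in $(y,\tau)$.

In number space, the fiber at $y$ is the hopping problem on $\mathbb Z^2/(q',-q)\mathbb Z$ with flux $y$. Since $\tau_a,\tau_b>0$, the equality case of the diamagnetic inequality gives $\mathcal E_y>\mathcal E_0$ for nonzero flux. So $\mathcal E_y$ is not constant.

At every $y$, some derivative of $\mathcal E_y$ is therefore nonzero. By compactness, its order and size are controlled uniformly for nearby $\tau$. The standard sublevel estimate then bounds the measure of $\{y:\mathcal E_y-\mathcal E\le\sqrt\sigma\}$ by a positive power of $\sigma$. The left side of Eq. (20) is at most the average of $(\mathcal E_y-\mathcal E+\sigma)^{-1}$ over $y$, and Eq. (20) follows.

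**Diophantine $\theta$.** Consider the operator

$$-\frac{d^2}{dx^2}+W(\varphi_a+x,\varphi_b+\theta x)$$

on the line. It is bounded below by $\mathcal E$, as one sees by testing $L$ on thin tubes around an orbit. Let $\mathcal G(x,x')>0$ be its Green function at $E=\mathcal E-\sigma$. Let $T_x$ be its transfer matrix from $0$ to $x$, and $\Lambda(E)$ its Lyapunov exponent. The left side of Eq. (20) equals

$$\int\langle\mathcal G(0,x)\rangle e^{ik_mx}dx\le\int\langle\mathcal G(0,x)\rangle dx.\tag{D1}$$

We use three published results.

1. Below the spectrum, $d\Lambda/dE=-\langle\mathcal G(0,0)\rangle$ [20].
2. For an analytic ${\rm SL}(2,\mathbb R)$ cocycle over a rotation satisfying Eq. (6), the Lyapunov exponent is Hölder continuous near any cocycle where it is positive (Theorem 1.1 of Ref. [21]).
3. For such cocycles and any $\delta>0$, the phases at which $n^{-1}\ln\|T^{(n)}\|$ differs from its mean by more than $\delta$ have measure at most $Ce^{-cn}$. Here $T^{(n)}$ is the $n$th iterate, and the constants are locally uniform in the cocycle (Ref. [22] and Sec. 4 of Ref. [21]).

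We apply the last two to the transfer matrix over one period $2\pi$. Appendix E shows that $\Lambda(\mathcal E)>0$ at the minimizers.

Since $\mathcal G(0,0)$ increases with $E$, results 1 and 2 give, for some $\zeta>0$,

$$\langle\mathcal G(0,x)\rangle\le\langle\mathcal G(0,0)\rangle\le\frac{\Lambda(\mathcal E-\sigma)-\Lambda(\mathcal E)}\sigma\le C\sigma^{2\zeta-1}.$$

The first inequality uses $\mathcal G(0,x)^2\le\mathcal G(0,0)\mathcal G(x,x)$ and stationarity.

For large $x>0$, write $\mathcal G(0,x)=y_-(0)y_+(x)$. Here $y_\pm$ are the positive solutions decaying at $\pm\infty$, with Wronskian of modulus one. Their logarithmic derivatives solve the Riccati equation on the whole line and are therefore bounded. Expressing $T_x$ in this basis gives

$$\|T_x\|\le C\,\frac{\mathcal G(0,0)\,\mathcal G(x,x)}{\mathcal G(0,x)}.$$

Also $\mathcal G(x,x)\le C/\sigma$, because point values are bounded by the $H^1$ norm. Result 3 and the bound $\|T_x\|\ge1$ then give

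$$\langle\mathcal G(0,x)\rangle\le C\sigma^{-2}\langle\|T_x\|^{-1}\rangle\le C\sigma^{-2}e^{-c|x|}.$$

Negative $x$ is treated in the same way. Splitting the integral in Eq. (D1) at $|x|=\sigma^{-\zeta}$ proves Eq. (20). ∎

### E. Positivity of the Lyapunov exponent

Low-energy positivity for operators of this type is known from Refs. [23,24]. We need it at the spectral edge and uniformly in $u$, so we give a proof using the complex-phase method of Ref. [23].

A Gaussian trial function shows that $E':=\mathcal E+2\tau_a+2\tau_b$ lies in $[0,C\sqrt\kappa]$. Thus $G(s)/\kappa$ converges uniformly to $-2\sqrt{1-\theta^2s}-2\sqrt{1-s}$, which has infinite slope at $s=1$. For $\lambda\le\beta\kappa$ and large $\kappa$, the minimizers therefore stay away from $|u|=1$. At the minimizers, $\tau_\alpha/\kappa$ is bounded away from zero.

Suppose that $\Lambda(\mathcal E)=0$ along a sequence with $\kappa\to\infty$. After passing to a subsequence, $\tau_\alpha/\kappa\to r_\alpha>0$ and $E'/\sqrt\kappa\to E_\infty$. Consider

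$$\mathcal D=-\frac{d^2}{dx^2}+2\tau_a(1-\cos x)+2\tau_b\big(1-\cos(\theta x+z)\big)-E',\qquad z=y+is\kappa^{-1/4}.$$

The limiting oscillator $-d^2/dX^2+r_aX^2+r_b(\theta X+Z)^2$ has eigenvalues

$$(2n+1)\sqrt{r_a+r_b\theta^2}+\frac{r_ar_bZ^2}{r_a+r_b\theta^2},\qquad n=0,1,\dots$$

For ${\rm Im}\,Z=s\neq0$, these are real only when ${\rm Re}\,Z=0$. We can therefore choose $s\in[1,2]$ so that none equals $E_\infty$.

We claim that $\|\mathcal Df\|\ge c\sqrt\kappa\,\|f\|$ for $f$ supported in $|x|\le5\pi/4$, uniformly in $y\in[-\pi,\pi]$. Otherwise there are unit vectors with $\|\mathcal Df\|=o(\sqrt\kappa)$. Rescale $x=\kappa^{-1/4}X$. The real part of $\langle f|\mathcal D|f\rangle$ then bounds the $H^1$ norm, the second moment in $X$, and $\kappa^{1/4}y$. A subsequence converges in $L^2$ to an eigenfunction of the oscillator with eigenvalue $E_\infty$, a contradiction.

Now let $\mathcal Df=0$, and let $\mathsf N_n$ be the $L^2$ norm of $f$ on $|x-2\pi n|\le\pi$. In the barriers $\pi/2\le|x|\le3\pi/2$ we have $(|f|^2)''\ge c\kappa|f|^2$. On $\pi\le|x|\le5\pi/4$, both $f$ and $f'$ are therefore bounded by $e^{-c\sqrt\kappa}(\mathsf N_{-1}+\mathsf N_0+\mathsf N_1)$.

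Cut $f$ off in that region and apply the claim. The same argument works in every cell, and gives

$$\mathsf N_n\le e^{-c\sqrt\kappa}(\mathsf N_{n-1}+\mathsf N_{n+1}).$$

So every nonzero solution grows at rate at least $c\sqrt\kappa$ in one direction. The Lyapunov exponent at ${\rm Im}\,z=s\kappa^{-1/4}$ is thus at least $c\sqrt\kappa$.

By subharmonicity, the exponent is convex in ${\rm Im}\,z$. At ${\rm Im}\,z=1$ it is at most $C\sqrt\kappa$, because the potential is $O(\kappa)$. Its value for real $z$ is therefore at least $c\sqrt\kappa-C\kappa^{1/4}>0$. This contradicts the assumption. ∎
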